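\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,framed}
\numberwithin{equation}{section}
\newcommand{\Ge}{\Gamma_e}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title{ADE conformal matter on a torus with arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quiver theories proposed by Kim, Razamat, Vafa and Zafrir for $N$ M5-branes at a singularity of ADE type $G$, compactified on a tube or a torus with flux. We factor their domain walls into walls acting on a single node, and label each model by an element of an extended affine Weyl group. This gives a Lagrangian for every nonzero flux allowed by the group $(G\times G)/Z_G$. For all $G$, $N$ and fluxes we prove that the 't~Hooft anomalies agree with six dimensions. The known mismatch for tubes with fractional flux is the boundary contribution of a single background Chern--Simons term, which we find in closed form. We also prove, to all orders, that the index of the torus depends only on the Weyl orbit of the flux, and that it is a sum of characters of the subgroup left unbroken by the flux.
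\end{abstract}

\section{Introduction}

A four dimensional fixed point can sometimes be reached both from a gauge theory and from a six dimensional SCFT on a Riemann surface. The geometric description then predicts dualities and symmetries that are hidden in the Lagrangian. The evidence for such an identification usually consists of anomalies and of the first terms of the supersymmetric index, computed one model at a time. See \cite{review} for a review.

One of the largest families of this kind was proposed by Kim, Razamat, Vafa and Zafrir \cite{KRVZ}. It starts from $(G,G)$ conformal matter \cite{DHTV}, which reduces on a circle to a 5d affine quiver. Flux for $G\times G$ is represented by a sequence of domain walls, and placing the walls on an interval or a circle gives a 4d quiver. Four questions were left open there. It was not known whether every integral flux can be obtained. The anomalies were matched in examples, without a general proof. The anomalies of the basic walls, which carry fractional flux, did not match at all. Finally, the predicted symmetry was tested at low orders of the index, and in type $E$ only for $N=1$ and in a limit.

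In this paper we answer these questions for all $G$ and $N$. The basic walls of \cite{KRVZ} turn out to be Coxeter elements of the affine Weyl group, and integral fluxes are its translations. Working with the individual reflections has two advantages. The anomaly of a reflection is the change of one function of the 5d masses, and this function has a pole in the Kaluza--Klein mass whose residue is the 6d anomaly polynomial. The index of a reflection is an invertible operator on a space of power series, and these operators represent the group. The index of a torus is then a class function, which implies both the expected index identities between different quivers and the expected Weyl invariance.

Several ingredients are known. The single-node walls are due to Gaiotto and Kim \cite{GK}, who related their Weyl group relations in linear quivers to Seiberg duality. An earlier link between Weyl reflections and Seiberg duality is \cite{CFIKV}. The integral identity we need was proved by Rains \cite{Rains}. The inversion of the wall kernel is due to Spiridonov and Warnaar \cite{SW}, and Coxeter relations for rank one kernels appear in \cite{DS}. For the E-string, the Kaluza--Klein symmetry of a tube and the shift of masses by multiples of the Kaluza--Klein mass were identified in \cite{HRSS,SS}, and fluxes were recently mapped homomorphically to monodromies in \cite{BLSS}. Torus compactifications in type $A$ were constructed by closing punctures in \cite{BHMRTZ}, with recent work on $G=SU(2)$ in \cite{GGNW}, and minimal type $D$ was treated in \cite{Estring,Dtype}. To our knowledge the general theorems below and the Chern--Simons term \eqref{C} are new.

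Our results are exact statements about anomalies and indices. They do not prove that the quivers flow to the compactified theories, which remains a conjecture. Nor do they prove that the enhanced symmetry is realized at some point of the conformal manifold. We consider flux only in $G\times G$, and so leave out flux for the extra $U(1)$ of type $A$ and for the larger symmetries that occur at special values of $N$ and $G$.

Section \ref{six} collects the six dimensional input. In section \ref{five} we construct the walls, state three theorems, and prove those on fluxes and anomalies. In section \ref{four} we prove the theorem on the index and give examples.

\section{Six dimensions}\label{six}

Let $G$ be a simply connected ADE group with rank $r$, Weyl group $W$, center $Z_G$ and Coxeter number $h$. Let $\Gamma\subset SU(2)$ be the associated finite group. We identify the Cartan subalgebra with its dual, so that roots have $\alpha^2=(\alpha,\alpha)=2$. The affine Dynkin diagram has nodes $i=0,\dots,r$ and marks $d_i$. We write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, with $\alpha_0=-\theta$ the lowest root and $\omega_0=0$, and put $\rho=\sum_i\omega_i$. A sum over $j\sim i$ runs over the edges at $i$. We will use
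\begin{equation}
\sum_{j\sim i}d_j=2d_i,\qquad \sum_i d_i=h,\qquad \sum_i d_i^2=|\Gamma|,\qquad \sum_{\alpha>0}(\alpha,\beta)^2=h\beta^2 .
\end{equation}

The flavor group is expected to be $(G\times G)/Z_G$ \cite{KRVZ}. Its integral fluxes form the lattice
\begin{equation}
\Lambda=\{(\mu,\nu):\ \mu,\nu\in\Lambda_{\rm weight},\ \ \mu-\nu\in\Lambda_{\rm root}\}.
\end{equation}

\subsection*{Anomalies from 6d}

Let $\beta,\gamma$ be the Cartan valued Chern roots of the two copies of $G$. Let $\pm R$ be the Chern roots of $SU(2)_R$ and $p_1$ the first Pontryagin class. For $G=SU(k)$ we write $\beta=(u_1,\dots,u_k)$ and $\gamma=(v_1,\dots,v_k)$, and denote the Chern class of the extra $U(1)$ by $t$. In types $D$ and $E$ we set $t=0$. The part of the anomaly polynomial that depends on $\beta,\gamma$ is \cite{OSTY,BHMRTZ}\footnote{The coefficients of products of flavor Chern classes printed in (2.1) of \cite{KRVZ} differ from these. Formula \eqref{I8} gives the free hypermultiplets of weights $u_a-v_b-t$ when $N=1$ and $G=SU(k)$. It also reproduces the $a$ anomalies quoted in \cite{KRVZ}, as we show in section \ref{exDE}.}
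\begin{align}\label{I8}
I_8={}&\sum_{\alpha>0}\frac{(\alpha,\beta)^4+(\alpha,\gamma)^4}{24}-\frac{(\beta^2-\gamma^2)^2}{8N}-\frac{kt}{6}\sum_a(u_a^3-v_a^3)\nonumber\\
&-\Big[\frac{N|\Gamma|-h}{4}R^2-\frac{N|\Gamma|}{4}t^2+\frac{h}{48}p_1\Big](\beta^2+\gamma^2).
\end{align}

A tube also has a rotation symmetry, the Kaluza--Klein symmetry, whose parameter we call $\kappa$. With flux $(\mu,\nu)$ the flavor parameters at the two ends differ by $\kappa(\mu,\nu)$. The equivariant integral of $I_8$, used in this context in \cite{HRSS}, is
\begin{equation}\label{geom}
\frac{I_8(\beta,\gamma)-I_8(\beta+\kappa\mu,\gamma+\kappa\nu)}{\kappa}\ \xrightarrow{\ \kappa\to0\ }\ I_6(\mu,\nu)\equiv-(\mu\cdot\partial_\beta+\nu\cdot\partial_\gamma)I_8 .
\end{equation}
The limit is the usual prediction for a torus. On a tube one must add the contributions of the two punctures.

\section{Five dimensions}\label{five}

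\subsection{Domain walls}

The 5d theory has a gauge group $SU(n_i)$ with $n_i=Nd_i$ at each node, and a bifundamental hypermultiplet $(X_{ij},X_{ji})$ on each edge. For $N=1$ we keep the trivial $SU(1)$ nodes in all formulas. The mass parameters are $m=(\beta,\gamma,\kappa,t)$. Define
\begin{equation}
\beta_i=(\alpha_i,\beta)+\kappa\delta_{i0},\qquad s_i\beta=\beta-\beta_i\alpha_i ,
\end{equation}
and define $\gamma_i$ and reflections $\tilde s_i$ of $\gamma$ in the same way.

We recall some standard facts \cite{Hum,IM}. The $s_i$ generate the affine Weyl group. Its defining relations are $s_i^2=1$, commutativity for non-adjacent nodes, and $s_is_js_i=s_js_is_j$ for nodes joined by a single edge. At $\kappa=1$ the region where all $\beta_i>0$ is the fundamental alcove, with vertices $\omega_i/d_i$. The elements $\pi$ of $\Lambda_{\rm weight}\rtimes W$ that preserve this alcove form a group $\Lambda_{\rm weight}/\Lambda_{\rm root}\cong Z_G$ of diagram automorphisms, which are rotations in type $A$. We let $\pi$ act on $\beta$ and $\gamma$ simultaneously. The group $\cW$ generated by all $s_i$, $\tilde s_i$ and $\pi$ then consists of the maps
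\begin{equation}\label{g}
g:\ (\beta,\gamma)\mapsto\big(w(\beta+\kappa\mu),\ \tilde w(\gamma+\kappa\nu)\big),\qquad w,\tilde w\in W,\quad(\mu,\nu)\in\Lambda .
\end{equation}

To record the charges of the fields we introduce
\begin{equation}
\hat\omega_i(\beta)=-\frac{d_i}{2\kappa}\Big(\beta-\frac{\kappa\,\omega_i}{d_i}\Big)^2,\qquad
B_i=\hat\omega_i(\beta)-\hat\omega_i(\gamma)=(\omega_i,\beta-\gamma)-\frac{d_i(\beta^2-\gamma^2)}{2\kappa}.
\end{equation}
These obey
\begin{equation}\label{omega}
\hat\omega_j(s_i\beta)=\hat\omega_j(\beta)-\delta_{ij}\beta_i,\qquad
\hat\omega_{\pi(i)}(\pi\beta)=\hat\omega_i(\beta),\qquad
2B_i-\sum_{j\sim i}B_j=\beta_i-\gamma_i .
\end{equation}
The first relation follows from $(\omega_j,\alpha_i)=\delta_{ij}-d_j\delta_{i0}$ and $(s_i\beta)^2=\beta^2+2\kappa\delta_{i0}\beta_0$. The second holds because $\pi$ is an isometry permuting the vertices of the alcove. The third follows from $2\omega_i-\sum_{j\sim i}\omega_j=\alpha_i$.

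Let $x_{i,a}$ be the Chern roots of $SU(n_i)$ and put $z_{i,a}=x_{i,a}+B_i/n_i$, so that $\sum_az_{i,a}=B_i$. We collect the charges of a chiral multiplet in a linear form, its \emph{weight}, normalized so that the superpotential has weight $2R$. The weights of $X_{ij}$ are
\begin{equation}
R+z_{i,a}-z_{j,b}+t_{ij},
\end{equation}
where $t_{i,i\pm1}=\pm t$ in type $A$ and $t_{ij}=0$ otherwise. The pole in $\kappa$ cancels in all differences of $z$'s. The instanton mass at node $i$ is $\frac12(\beta_i+\gamma_i)$. This is the dictionary of \cite{Tachikawa,Yonekura} used in \cite{KRVZ}, with $\kappa$ retained.

\subsection*{Interfaces}

The wall $s_i$ is that of \cite{GK}. It has parameters $m$ on its left and $s_im$ on its right, where we use primes. It cuts only the vector multiplet at node $i$, which has Neumann conditions on both sides, and the hypermultiplets charged under it. The halves that remain free at the wall are $X_{ji}$ on the left and $X'_{ij}$ on the right. The wall supports a bifundamental $Q$ and a singlet flip field $b$:
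\begin{equation}\label{wall}
Q:\ z_{i,a}-z'_{i,c},\qquad b:\ 2R-\lambda,\qquad W_{\rm wall}=b\det Q+\sum_{j\sim i}\Tr X_{ji}QX'_{ij}.
\end{equation}
Here $\lambda=B_i-B_i'=\beta_i$ is the weight of $\det Q$. By \eqref{omega}, $z'_j=z_j$ for $j\ne i$.

The wall $\tilde s_i$ is the image of $s_i$ under the charge conjugation
\begin{equation}\label{cc}
(z,\beta,\gamma,t)\to(-z,\gamma,\beta,-t),
\end{equation}
which reverses all arrows. The wall $\pi$ has no fields and only relabels the nodes.

\subsection*{Gluing}

A \emph{word} is a sequence of walls $(g_1,\dots,g_L)$, read from left to right. It represents $g=g_L\cdots g_1\in\cW$. We reduce to four dimensions with the rules of \cite{KRVZ}. A vector multiplet between two cuts gives a 4d vector multiplet. A hypermultiplet between two cuts gives a chiral multiplet if the same half is free at both ends. Otherwise it is massive, and integrating it out merges the two adjacent superpotential terms.

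For a tube we end the interval with Dirichlet conditions on the vector multiplets and any choice of halves of the hypermultiplets. For a torus we identify the two ends. This requires $gm=m$, so we set $\kappa=0$ and restrict to $w\beta=\beta$ and $\tilde w\gamma=\gamma$.

In anomalies, each end of a segment counts as half of a 4d multiplet, and a Dirichlet end as minus half of a vector multiplet. This reproduces the reduction just described, since $X_{ij}$ and $X_{ji}$ contribute with opposite signs. We denote by $\cA$ the total anomaly of the walls, including the halves adjacent to them. The anomaly of a torus is $\cA$. The anomaly of a tube is $\cA$ plus the halves at its two ends, which are the vector and hypermultiplet inflow terms assigned to the punctures in \cite{KRVZ}.

\subsection*{The relation between four and six dimensions}

We can now state the results. They hold for every $G$ and $N$.

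\begin{framed}
\noindent{\bf Theorem 1.} Every nonzero $(\mu,\nu)\in\Lambda$ is represented by a word with $w=\tilde w=1$. A shortest such word gives a torus quiver with $\sum_{\alpha>0}\big(|(\alpha,\mu)|+|(\alpha,\nu)|\big)$ gauge nodes. The integral fluxes obtained by composing the basic walls of \cite{KRVZ} are exactly those with $\mu,\nu\in\Lambda_{\rm root}$.

\medskip
\noindent{\bf Theorem 2.} There is a polynomial $\cP$, independent of the word, such that every word representing $g$ has
\begin{equation}\label{main}
\cA=\frac{I_8(m)-I_8(gm)}{\kappa}+\cP(x,m)-\cP(x',gm).
\end{equation}
Here $x$ and $x'$ are the Chern roots of the quiver groups at the two ends. In particular, every torus quiver is free of gauge anomalies and has anomaly polynomial $I_6(\mu,\nu)$.

\medskip
\noindent{\bf Theorem 3.} The index of a torus, or of a tube with given boundary conditions, depends on the word only through $g$. The torus index obeys
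\begin{equation}\label{class}
\cI_{g'gg'^{-1}}(g'm)=\cI_g(m)\qquad\text{for all }g'\in\cW .
\end{equation}
For nonzero integral flux it is an integer combination of characters of the commutant of the flux in $G\times G$.
\end{framed}

The precise definition of the index, and the range of parameters in \eqref{class}, are given in section \ref{index}.

\subsection{Assignment of fluxes}

We first prove Theorem 1. Its first statement is \eqref{g}. For the second, set $\kappa=1$ and consider the action on $\beta$. The images of the fundamental alcove under $(g_l\cdots g_1)^{-1}$, $l=0,\dots,L$, form a walk. Each reflection crosses one hyperplane, and its $\lambda$ is the affine root that changes from positive to negative there. For a translation the walk ends at the fundamental alcove shifted by $-\mu$. A shortest walk crosses each separating hyperplane once and crosses no others \cite{Hum}. Therefore, at $\kappa=0$,
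\begin{equation}\label{flips}
\lambda=(\alpha,\beta)\quad\text{occurs }(\alpha,\mu)\text{ times, for each root with }(\alpha,\mu)>0 .
\end{equation}
The same holds for $\gamma$ and $\nu$. On a circle there is one gauge node for each reflection, which gives the count.

Next, take a word that contains each $s_i$ exactly once, that is, a Coxeter element. Consider an edge on which $s_i$ comes before $s_j$. The free half is $X_{ji}$ both to the left and to the right of the word. Between the two walls $X_{ij}$ is free at both ends, and it gives a 4d chiral $\tilde q$ with couplings $X_{ji}Q_i\tilde q+\tilde qQ_jX'_{ji}$. These are the fields and the superpotential of the basic wall of type $\beta$ in \cite{KRVZ}. The sign vector used there is the orientation of the diagram defined by the order of the word.

Every acyclic orientation arises in this way. The only other orientations are the two cyclic ones in type $A$, and these are the two cases that had to be discarded in \cite{KRVZ}. The basic walls of type $\gamma$ are the Coxeter elements in the $\tilde s_i$.

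The inverse of a Coxeter element is a Coxeter element, so their products form a group. If $i$ and $j$ are joined by a single edge, take $c=s_is_jc_0$ and $c'=s_js_ic_0$, where $c_0$ is a product of the remaining generators. Then
\begin{equation}
c\,c'^{-1}=(s_is_j)^2=s_js_i .
\end{equation}
For $G=SU(2)$ the product $s_0s_1$ is itself a Coxeter element. Since the diagram is connected, we obtain every word of even length. This includes all translations by $\Lambda_{\rm root}$, because they have determinant one. Other translations need a wall $\pi$, and are not products of reflections. This proves Theorem 1.

We also need the flux that \cite{KRVZ} assigns to a word with nontrivial $w$. For $N>1$ it is defined there, up to sign and the normalization of the fugacities, as the total charge of the flip fields divided by $h$. By \eqref{omega}, the sum of $\lambda$ over the walls $s_i$ is $\sum_i[\hat\omega_i(\beta)-\hat\omega_i(g\beta)]$. At $\kappa=0$ this equals $h(F,\beta)$, and the walls $\tilde s_i$ give $h(\tilde F,\gamma)$, where
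\begin{equation}\label{F}
F=\mu+\frac{\rho-w^{-1}\rho}{h},\qquad \tilde F=\nu+\frac{\rho-\tilde w^{-1}\rho}{h}.
\end{equation}
Equivalently, $F=\rho/h-g^{-1}(\rho/h)$ at $\kappa=1$. The fractional fluxes of \cite{KRVZ} are thus differences between the holonomy $\rho/h$ and its images.

\subsection{Anomalies}

We now prove Theorem 2. A chiral multiplet of weight $y$ contributes $A(y-R)$, and an $SU(n)$ vector multiplet contributes $V(z)$, where
\begin{equation}
A(y)=\frac{y^3}{6}-\frac{p_1y}{24},\qquad V(z)=\sum_{a,b}A(R+z_a-z_b)-A(R).
\end{equation}
Consider the wall $s_i$, and abbreviate $n=n_i$, $z=z_i$ and $B=B_i$. Let $y_1,\dots,y_{2n}$ list the variables $z_{j,b}-t_{ij}$ with $j\sim i$. The anomaly of the wall is
\begin{equation}
\cA_i=\sum_{a,b}A(z_a-z'_b-R)+A(R-\lambda)+\frac{V(z)+V(z')}{2}+\frac12\sum_{a,c}\big[A(y_c-z_a)+A(z'_a-y_c)\big].
\end{equation}
Write $Z_l,Z_l',Y_l$ for the power sums of $z,z',y$. The cubic parts of the four terms, multiplied by six, are
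\begin{align*}
Q:\quad&n(Z_3-Z_3')-3B'Z_2+3BZ_2'-3R(nZ_2+nZ_2'-2BB')+3nR^2\lambda-n^2R^3,\\
b:\quad&(R-\lambda)^3,\\
\text{vectors}:\quad&(n^2-1)R^3+3R(nZ_2+nZ_2'-B^2-B'^2),\\
\text{hypers}:\quad&-n(Z_3-Z_3')+\tfrac32Y_1(Z_2-Z_2')-\tfrac32\lambda Y_2 .
\end{align*}
Their coefficients of $-p_1/24$ are $n\lambda-n^2R$, $R-\lambda$, $(n^2-1)R$ and $-n\lambda$. Adding them and using only $\lambda=B-B'$, we get
\begin{equation}\label{Ai}
\cA_i=\frac14\big[(Y_1-2B')Z_2-(Y_1-2B)Z_2'-\lambda Y_2\big]+\frac{n-1}{2}R^2\lambda+A(-\lambda).
\end{equation}

We claim that $\cA_i=\Delta\cF$, where $\Delta$ is the value on the left minus the value on the right, and $\cF=\cF_1+\cF_2+\cF_3+\cF_4$ is given by
\begin{align}
\cF_1&=\frac14\sum_j(\beta_j+\gamma_j)\sum_az_{j,a}^2,\\
\cF_2&=\frac12\sum_j\big[(n_j-1)R^2-n_jt^2\big]\big[\hat\omega_j(\beta)+\hat\omega_j(\gamma)\big],\\
\cF_3&=\sum_{\alpha>0}\big[f((\alpha,\beta))+f((\alpha,\gamma))\big],\qquad f(y)=\frac{y^2(\kappa-y)^2}{24\kappa}+\frac{p_1\,y(\kappa-y)}{48\kappa},\\
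\cF_4&=-\frac{kt}{6\kappa}\sum_a(\bar u_a^3-\bar v_a^3)+t\sum_{a,b}\phi_{ab}\,\bar u_a\bar v_b,\qquad \phi_{ab}=\frac{b-a}{k}-\frac12\sgn(b-a).
\end{align}
The last term is present only in type $A$. In it, $\bar u$ and $\bar v$ are the components of $\beta-\kappa\rho/k$ and $\gamma-\kappa\rho/k$. The matrix $\phi_{ab}$ is antisymmetric and depends only on $b-a$ modulo $k$, so its rows sum to zero.

We check the four terms in turn. By \eqref{omega}, $Y_1-2B'=\beta_i+\gamma_i$ and $Y_1-2B=\beta_i'+\gamma_i'$. Across the wall, $\beta_j$ increases by $\lambda$ for each edge joining $j$ to $i$. Moreover,
\[
Y_2=\sum_{j\sim i}\sum_bz_{j,b}^2-2t(B_{i+1}-B_{i-1})+2nt^2 .
\]
Hence \eqref{Ai} becomes
\begin{equation}\label{Ai2}
\cA_i=\Delta\cF_1+\tfrac12\big[(n-1)R^2-nt^2\big]\lambda+A(-\lambda)+\tfrac12t\lambda(B_{i+1}-B_{i-1}).
\end{equation}
The second term is $\Delta\cF_2$, again by \eqref{omega}.

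For the third term we use $f(y)=f(\kappa-y)$ and $f(y)-f(-y)=A(-y)$. If $i\neq0$, then $s_i$ reverses $\alpha_i$ and permutes the other positive roots, so $\Delta\cF_3=A(-\lambda)$. If $i=0$, the roots orthogonal to $\theta$ are unaffected. Those with $(\alpha,\theta)=1$ obey $(\alpha,s_0\beta)=\kappa-(\theta-\alpha,\beta)$, so their terms are permuted. The root $\theta$ gives $f(\kappa-\lambda)-f(\kappa+\lambda)=A(-\lambda)$, as required.

For the last term, read indices modulo $k$. The wall sends $\bar u_i\to\bar u_i-\lambda$ and $\bar u_{i+1}\to\bar u_{i+1}+\lambda$, with $\lambda=\bar u_i-\bar u_{i+1}+\kappa/k$. Also $\phi_{ib}-\phi_{i+1,b}=\frac1k-\frac12(\delta_{bi}+\delta_{b,i+1})$. It follows that
\[
\Delta\sum_a\bar u_a^3=-\frac{3\kappa\lambda}{k}(\bar u_i+\bar u_{i+1}),\qquad
\Delta\sum_{a,b}\phi_{ab}\bar u_a\bar v_b=-\frac\lambda2(\bar v_i+\bar v_{i+1}).
\]
Since $B_{i+1}-B_{i-1}=\bar u_i+\bar u_{i+1}-\bar v_i-\bar v_{i+1}$, the last term of \eqref{Ai2} is $\Delta\cF_4$. This proves the claim.

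The function $\cF$ is invariant under \eqref{cc}, so the wall $\tilde s_i$ also has anomaly $\Delta\cF$. It is invariant under $\pi$ as well. For $\cF_1$ and $\cF_2$ this follows from \eqref{omega}. For $\cF_3$ it holds because $\pi$ preserves the alcove, and so permutes the pairs $\{(\alpha,\beta),\kappa-(\alpha,\beta)\}$ with $\alpha>0$. For $\cF_4$ it holds because $\pi$ rotates $\bar u$ and $\bar v$ cyclically. The sum over the walls of any word therefore telescopes:
\begin{equation}\label{tel}
\cA=\cF(x,m)-\cF(x',gm).
\end{equation}

It remains to find the pole of $\cF$. Using $\sum_jd_j(\beta_j+\gamma_j)=2\kappa$ and $\sum_j(\beta_j+\gamma_j)(\omega_j,\beta-\gamma)=\beta^2-\gamma^2$, we obtain
\begin{equation}\label{F1}
\cF_1=-\frac{(\beta^2-\gamma^2)^2}{8N\kappa}+\cK+\sum_{j=1}^r\frac{(\alpha_j,\beta+\gamma)(\omega_j,\beta-\gamma)^2}{4n_j},\qquad
\cK=\frac14\sum_j(\beta_j+\gamma_j)\sum_ax_{j,a}^2 .
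\end{equation}
This residue is the second term of \eqref{I8}. The residue of $\cF_2$ gives the $R^2$ and $t^2$ terms, because $\sum_jd_jn_j=N|\Gamma|$. The residue of $\cF_3$ gives the sum over roots and the $p_1$ term, and that of $\cF_4$ gives the term linear in $t$. Thus $\cP=\cF-I_8/\kappa$ is a polynomial, and \eqref{tel} is \eqref{main}.

Since $I_8$ is Weyl invariant, the first term of \eqref{main} is the equivariant integral \eqref{geom}. On a torus the two $\cP$ terms cancel. This completes the proof of Theorem 2. If $w\ne1$, the gradient of $I_8$ at a point with $w\beta=\beta$ is itself fixed by $w$. Only the $w$-invariant part of the flux then contributes on the torus, as was observed in examples in \cite{KRVZ}.

\subsection{Punctures and fractional flux}

We now compare with the tube anomalies of \cite{KRVZ}, where $\kappa=0$. The term $\cK$ in \eqref{F1} is the inflow from the gauge kinetic terms found there. Define $\cC$ by
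\begin{equation}
\cP\big|_{\kappa=0}=\cK+\cC+I_6(\rho/h,\rho/h).
\end{equation}
Evaluating the last term at $gm$ is the same as evaluating $I_6(w^{-1}\rho/h,\tilde w^{-1}\rho/h)$ at $m$. Hence \eqref{main} and \eqref{F} give
\begin{equation}\label{tube}
\cA=I_6(F,\tilde F)+\cK(x,m)-\cK(x',gm)+\cC(\beta,\gamma)-\cC(w\beta,\tilde w\gamma).
\end{equation}
Expanding $\cF$ to order $\kappa^0$, we find that the $p_1$ and $t^2$ terms cancel in $\cC$, and that
\begin{align}\label{C}
\cC={}&\sum_{\alpha>0}\Big(\frac{(\alpha,\rho)}{h}-\frac12\Big)\frac{(\alpha,\beta)^3+(\alpha,\gamma)^3}{6}
+\sum_{j=1}^r\frac{(\alpha_j,\beta+\gamma)(\omega_j,\beta-\gamma)^2}{4Nd_j}\nonumber\\
&-\frac{(\rho,\beta-\gamma)(\beta^2-\gamma^2)}{2Nh}
+\frac{NR^2}{2}\sum_{j=1}^r\Big(d_j-\frac{|\Gamma|}{h}\Big)(\omega_j,\beta+\gamma)+t\sum_{a,b}\phi_{ab}u_av_b .
\end{align}

Without its last two terms, \eqref{tube} is the six dimensional expectation of \cite{KRVZ}. Those terms cancel when $w=\tilde w=1$, so the expectation holds for every tube with integral flux. For all other tubes, including the basic walls, the discrepancy is exactly $\cC(\beta,\gamma)-\cC(w\beta,\tilde w\gamma)$.

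The polynomial $\cC$ involves only background fields, and it enters with opposite signs at the two ends. It is therefore the inflow of a 5d background Chern--Simons term. Such a term was raised as a possibility in \cite{KRVZ}. We see that a single one repairs all the tubes, with no extra fields on the walls. Equation \eqref{tube} determines it up to Weyl invariant polynomials, which cancel between the two ends.

There is an independent check when the 6d theory is free. For $G=SU(k)$, the coefficient in the first sum of \eqref{C} is $\phi_{ab}$ for the root $u_a-u_b$. The second sum can be done by parts, using $(\omega_a+\omega_{a-1},\beta)=\sum_b\sgn(a-b)u_b$. This gives
\begin{equation}\label{CA}
\cC=\sum_{a,b}\phi_{ab}\Big[\frac{(u_a^2-v_a^2)(u_b-v_b)}{2N}-\frac{u_a^2u_b+v_a^2v_b}{2}+t\,u_av_b\Big]
\ \overset{N=1}{=}\ \sum_{a,b}\phi_{ab}\,A(u_a-v_b-t).
\end{equation}
At $N=1$ the 6d theory consists of hypermultiplets with flavor weights $y_{ab}=u_a-v_b-t$. With holonomy $\rho/k$ in both factors, their Kaluza--Klein modes have masses proportional to $l+(b-a)/k$, with $l\in\mathbb Z$. Each massive mode induces a Chern--Simons term with inflow $-\frac12\sgn({\rm mass})A(y_{ab})$, where the overall sign depends on the orientation (see for example \cite{BGH}). In zeta function regularization, $\sum_l\sgn(l+\xi)=1-2\xi$ for $0<\xi<1$. The modes with $a=b$ and $l\neq0$ cancel in pairs. The total is the right hand side of \eqref{CA}. For the interacting theories we have determined $\cC$ from the walls, and have not computed it directly from six dimensions.

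\section{Four dimensions}\label{four}

\subsection{The index}\label{index}

We now read the weights as logarithms of fugacities, with $e^R=(pq)^{1/2}$. A chiral multiplet of weight $y$ contributes \cite{DO}
\begin{equation}
\Ge(y)=\prod_{j,l\ge0}\frac{1-p^{j+1}q^{l+1}e^{-y}}{1-p^jq^le^{y}},\qquad \Ge(y)\,\Ge(2R-y)=1 .
\end{equation}
We put $H(y)=\Ge(R+y)$, so that $H(y)H(-y)=1$. When an argument contains sets of variables, a product over all of them is understood. Gauging $SU(n)$ is integration over $|e^{x_a}|=1$ with the measure
\begin{equation}
[dx]=\frac{\big((p;p)(q;q)\big)^{n-1}}{n!\,\prod_{a\ne b}\Ge(x_a-x_b)}\prod_{a=1}^{n-1}\frac{dx_a}{2\pi i},\qquad (p;p)=\prod_{j\geq1}(1-p^j).
\end{equation}
We write $\int_B[dz]$ for this integral with $z_a=x_a+B/n$.

The fields $Q$ and $b$ define the operator
\begin{equation}
\big(M_n(\lambda)\psi\big)(x)=\Ge(2R-\lambda)\int[dx']\,\Ge(\lambda/n+x-x')\,\psi(x').
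\end{equation}
Including the halves of the hypermultiplets, the wall $s_i$ acts on functions of all the $x_j$ by
\begin{equation}\label{T}
T_{s_i}(m)=H(y-z_i)^{1/2}\;M_{n_i}(\beta_i)\;H(z_i'-y)^{1/2},
\end{equation}
where $y$ again lists the neighbouring variables. The operator $T_{\tilde s_i}$ is the image of this under \eqref{cc}, and $T_\pi$ permutes the nodes. A word gives the product $T_{g_1}(m)\,T_{g_2}(g_1m)\cdots$. On each internal segment the square roots either cancel or combine into a chiral multiplet. The index of a tube is the kernel of this product, multiplied by the factors $H^{1/2}$ for its ends. The index of a torus is its trace.

The integral $M_n(\lambda)$ requires $\operatorname{Re}\lambda<0$, whereas a reflection reverses $\lambda$. We therefore first construct a setting in which the operators are defined for all $\lambda$.

\subsection*{Expansion in characters}

We use the basis of characters $\chi_\ell$ of $\prod_iSU(n_i)$, with Dynkin labels $\ell_{i,a}$. Define the diagonal operators
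\begin{equation}
E_i=\sum_{a=1}^{n_i-1}a\,\ell_{i,a},\qquad \tilde E_i=\sum_{a=1}^{n_i-1}(n_i-a)\,\ell_{i,a},\qquad E=\sum_iE_i,\qquad\tilde E=\sum_i\tilde E_i .
\end{equation}
Thus $E_i$ counts the boxes of the Young diagram, and $\tilde E_i$ those of the conjugate representation.

Call an operator \emph{tame} if it has two properties. Its matrix elements vanish unless $\ell-\ell'$ lies in a fixed finite set. They also take only finitely many values, each a Laurent polynomial in fractional powers of the flavor fugacities. Multiplication by a character is tame, since tensor product multiplicities are bounded by weight multiplicities. Tame operators form an algebra. This algebra is preserved under conjugation by $T_\pi$, and by exponentials of linear combinations of the $E_i$ and $\tilde E_i$. A \emph{tame series} is a formal power series in $p^{1/2}$ and $q^{1/2}$ with tame coefficients and constant term $1$. Tame series form a group.

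\medskip
\noindent{\bf Lemma.} {\it For $\operatorname{Re}\beta_i<0$, the expansion of $T_{s_i}$ in $p$ and $q$ is $e^{\beta_iE_i/n_i}$ times a tame series. Likewise $T_{\tilde s_i}$ is $e^{\gamma_i\tilde E_i/n_i}$ times a tame series. These expansions define the operators for all $m$, and with this definition $M_n(0)=1$.}

\medskip
To prove this, put $\hat\Gamma(y)=(1-e^y)\Ge(y)$. Both $\hat\Gamma$ and $H^{1/2}$ are power series with constant term $1$ and with coefficients that are Laurent polynomials in $e^y$. With respect to the Haar measure, the kernel of $M_n(\lambda)$ is
\begin{equation}
\frac{1-e^\lambda}{\prod_{a,b}(1-e^{\lambda/n+x_a-x_b'})}\ \times\ \frac{\big((p;p)(q;q)\big)^{n-1}\prod_{a,b}\hat\Gamma(\lambda/n+x_a-x_b')}{\hat\Gamma(\lambda)\prod_{a\neq b}\hat\Gamma(x'_a-x'_b)} .
\end{equation}
By the Cauchy identity the first factor is $\sum_\ell e^{\lambda E/n}\chi_\ell(x)\chi_\ell(-x')$, where the numerator removes columns of height $n$. This is the kernel of $e^{\lambda E/n}$. Each coefficient of the second factor is a finite sum $\sum\psi(x)\psi'(x')$ of products of symmetric Laurent polynomials. It contributes the operator $\sum\psi\,e^{\lambda E/n}\psi'$, which is $e^{\lambda E/n}$ times a tame operator. The factors $H^{1/2}$ in \eqref{T} are tame series, and \eqref{cc} exchanges $E_i$ with $\tilde E_i$.

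At $\lambda=0$ we obtain multiplication by the second factor evaluated at $x'=x$. This equals $1$, because $\hat\Gamma(0)=1/\big((p;p)(q;q)\big)$. The lemma is proved.

\subsection*{The Coxeter relations}

We use Theorem 4.1 of \cite{Rains}, the index identity for Seiberg duality, in the following form. Let $z$ have $n$ components, let $\tilde z$ have $n'$ components, and let $\xi$ and $\eta$ have $n+n'$ components each. Suppose that $\sum(\eta_c-\xi_c)=2n'R$ and $B+\tilde B=\sum\xi_c$. Then
\begin{equation}\label{rains}
\int_B[dz]\,\Ge(z-\xi)\,\Ge(\eta-z)=\Ge(\eta-\xi)\int_{\tilde B}[d\tilde z]\,\Ge(\xi-\tilde z)\,\Ge(2R+\tilde z-\eta).
\end{equation}
The contours are the unit tori when all the arguments have negative real part.

At each order in $p$ and $q$, a matrix element of a product of wall operators is a Laurent polynomial. It is therefore enough to prove a relation on an open set of parameters. In steps 1--3 we take $\operatorname{Re}\lambda<0$ for every wall involved, and $p,q$ small. All the integrals then converge on the unit tori and are analytic in $p^{1/2}$ and $q^{1/2}$. The dualities used in these steps are those identified in \cite{GK}.

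\medskip
\noindent{\it 1. Commuting walls at different nodes.} Walls at non-adjacent nodes integrate over different variables and do not involve each other's variables, so they commute. Now take $s_i$ and $\tilde s_j$ with $j\sim i$. In either order, the two intermediate square roots on a common edge cancel, leaving $H(z_j-z_i-t_{ij})^{1/2}H(z_i'-z_j'+t_{ij})^{1/2}$. All other factors are the same in the two orders.

\medskip
\noindent{\it 2. The walls $s_i$ and $\tilde s_i$.} Apart from the two flip fields, the kernel of the word $(s_i,\tilde s_i)$ is
\begin{equation}
H(y-z)^{1/2}H(y-z')^{1/2}\int_{B-\beta_i}[dz'']\,\Ge(z-z'')\,H(z''-y)\,\Ge(z'-z''),
\end{equation}
where $B'=B-\beta_i+\gamma_i$. Apply \eqref{rains} with $\xi=y-R$ and $\eta=(z,z')$. The balancing condition is $B+B'=Y_1$, which holds by \eqref{omega}. After shifting the dual variable by $2R$ we get
\begin{equation}
H(z-y)^{1/2}H(z'-y)^{1/2}\int_{B+\gamma_i}[dz'']\,\Ge(z''-z)\,H(y-z'')\,\Ge(z''-z').
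\end{equation}
This is the kernel of $(\tilde s_i,s_i)$, which has the same flip fields.

\medskip
\noindent{\it 3. The braid relation.} Let $i$ and $j$ be joined by a single edge, and absorb $t_{ij}$ into $z_j$. The words $(s_i,s_j,s_i)$ and $(s_j,s_i,s_j)$ both have flip fields with $\lambda=\beta_i$, $\beta_i+\beta_j$ and $\beta_j$. On all other edges the intermediate square roots cancel and the outer ones agree. In both words $B_i-B_i'=B_j-B_j'=\beta_i+\beta_j$. This is the balancing condition for \eqref{rains} with $n=n_i$, $n'=n_j$, $\xi=(z_i',z_j-R)$ and $\eta=(z_i,z_j'+R)$. Setting $\tilde z=z_j''-R$, we find
\begin{align}\label{braid}
&\Ge(z_j-z_j')\int_{B_i-\beta_i}[dz_i'']\,\Ge(z_i-z_i'')\,H(z_i''-z_j)H(z_j'-z_i'')\,\Ge(z_i''-z_i')\nonumber\\
&\quad=H(z_i-z_j)H(z_j'-z_i')\,\Ge(z_i-z_i')\nonumber\\
&\qquad\times\int_{B_j-\beta_j}[dz_j'']\,\Ge(z_j-z_j'')\,H(z_j''-z_i)H(z_i'-z_j'')\,\Ge(z_j''-z_j').
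\end{align}
Multiplying by $H(z_j-z_i)^{1/2}H(z_i'-z_j')^{1/2}$ gives the equality of the two kernels.

\medskip
\noindent{\it 4. The relation $s_i^2=1$.} The intermediate square roots cancel, so we need $M_n(\lambda)M_n(-\lambda)=1$. This is the inversion formula of \cite{SW}, which we rederive in our setting. Identity \eqref{braid} holds for any two ranks and for arbitrary values $\lambda_1,\lambda_2$ of $\beta_i,\beta_j$. Take the second group to be $SU(1)$, so that $z_j$, $z_j''=z_j-\lambda_2$ and $z_j'=z_j-\lambda_1-\lambda_2$ are just parameters. Restoring the flip fields, we obtain
\begin{align}
&M_n(\lambda_1)\,H(z_i''-z_j)H(z_j'-z_i'')\,M_n(\lambda_2)\nonumber\\
&\qquad=H(z_i-z_j)H(z_j''-z_i)\,M_n(\lambda_1+\lambda_2)\,H(z_i'-z_j'')H(z_j'-z_i').
\end{align}
As an identity of power series this holds for all $\lambda_1$ and $\lambda_2$, so we may set $\lambda_2=-\lambda_1$. Then $z_j'=z_j$, and the factors $H$ on the left cancel. On the right, $M_n(0)=1$ sets $z_i'=z_i$, and the four factors $H$ cancel too.

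\medskip
The relations among the $\tilde s_i$ follow from \eqref{cc}. Those involving $\pi$ hold because the construction is covariant under relabelling. We have now checked all the defining relations of $\cW$. The operator of a word therefore depends only on $g$, and
\begin{equation}\label{cocycle}
T_{g'g}(m)=T_g(m)\,T_{g'}(gm).
\end{equation}
This is the first statement of Theorem 3.

\subsection*{The trace}

Let $D(m)=\exp\sum_i\big[\hat\omega_i(\beta)E_i+\hat\omega_i(\gamma)\tilde E_i\big]/n_i$. By the lemma and \eqref{omega}, the leading term of $T_g$ is $D(m)\,T_\pi\,D(gm)^{-1}$, where $\pi$ is the product of the relabellings in the word. We have
\[
\log D=\log D_0-\frac{\beta^2E+\gamma^2\tilde E}{2N\kappa}+O(\kappa),
\]
where $D_0$ is defined like $D$ with $\hat\omega_i$ replaced by $(\omega_i,\,\cdot\,)$. The operators $E$ and $\tilde E$ commute with $T_\pi$. Taking $\kappa\to0$ with $w\beta=\beta$ and $\tilde w\gamma=\gamma$, we find
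\begin{equation}\label{form}
T_g(m)=D_0\,T_\pi\,\zeta^E\tilde\zeta^{\tilde E}\,O\,D_0^{-1},\qquad \zeta=e^{(\mu,\beta)/N},\qquad\tilde\zeta=e^{(\nu,\gamma)/N},
\end{equation}
with $O$ a tame series. We assume from now on that
\begin{equation}\label{dom}
|\zeta|\le1,\qquad|\tilde\zeta|\le1,\qquad|\zeta\tilde\zeta|<1 .
\end{equation}
The factors $D_0$ cancel in the diagonal matrix elements. At each order in $p$ and $q$ these elements are bounded by a constant times $|\zeta|^E|\tilde\zeta|^{\tilde E}$, so their sum converges absolutely. We define the torus index by $\cI_g(m)=\Tr T_g(m)$.

This is the usual index whenever $\operatorname{Re}\lambda<0$ for every wall. In that case all the Cauchy expansions converge uniformly on the unit tori, and $\cI_g$ is the Taylor series of the usual matrix integral. By \eqref{flips}, a shortest word for an integral flux always has such a region. It is given by $\operatorname{Re}(\alpha,\beta)<0$ for all roots with $(\alpha,\mu)>0$, and similarly for $\gamma$. This region is invariant under the stabilizer of the flux in $W\times W$. Longer words need not have such a region, and for them the trace defines the index by continuing each wall in its own $\lambda$.

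Now let $g'\in\cW$. From \eqref{cocycle} and $gm=m$,
\begin{equation}
T_{g'gg'^{-1}}(g'm)=T_{g'}(m)^{-1}\,T_g(m)\,T_{g'}(m).
\end{equation}
By the lemma, $T_{g'}$ is a tame series times a diagonal operator times a permutation. Conjugation by the last two only reorders the diagonal matrix elements. Conjugation by the tame series does not change the trace either. Indeed, after removing the factors $D_0$, each order is a finite sum of traces of products that contain tame operators, $T_\pi$, and one factor $\zeta^E\tilde\zeta^{\tilde E}$. The sums over intermediate labels converge absolutely, so these traces are cyclic. This proves \eqref{class}.

Finally, let $g$ be the translation by $(\mu,\nu)\neq0$, and let $g'=(w',\tilde w')\in W\times W$. Then \eqref{class} reads
\begin{equation}\label{weyl}
\cI_{(w'\mu,\,\tilde w'\nu)}(w'\beta,\tilde w'\gamma)=\cI_{(\mu,\nu)}(\beta,\gamma).
\end{equation}
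In particular, the index is invariant under the stabilizer of the flux, which is the Weyl group of its commutant. By \eqref{form}, at each order in $p$ and $q$ only finitely many terms have a given charge under the $U(1)$ generated by the flux. Their coefficients are integers, because no square roots remain on the torus.

The flavor weight of a gauge invariant product of fields is an integer combination of $t$, of the $B_i$ along the word, and of the offset $\log(\zeta/\tilde\zeta)$ between the $z$'s at the two identified ends. The common pole in $\kappa$ cancels in this combination. What remains of each $B_i$ lies in the weight lattice, and the offset is neutral under the nonabelian part of the commutant. A finite Weyl invariant sum of such weights with integer coefficients is an integer combination of characters. This completes the proof of Theorem 3.

Steps 2 and 3 above are Seiberg dualities, so the identities we have proved are expected to come from IR dualities. We do not claim this at the level of superpotentials. As noted in \cite{GK}, the coupling of the middle flip field in the braid relation appears to match only up to operator mixing. The index and the anomalies are insensitive to this.

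\subsection{Examples of $A$}

The simplest tube with an anomaly mismatch is the basic wall $(s_1,s_2,s_0)$ for $G=SU(3)$. At $\kappa=0$ its three values of $\lambda$ are $u_1-u_2$, $u_1-u_3$ and $u_1-u_2$. Hence $F=(1,-\frac23,-\frac13)$, and $w$ is a transposition. Setting $\gamma=t=0$ in \eqref{CA} gives
\begin{equation}\label{A2}
\cC(\beta,0)-\cC(w\beta,0)=\frac{N-1}{6N}(u_1-u_2)(u_1-u_3)(u_2-u_3).
\end{equation}
This transforms in the sign representation of $S_3$, whereas the polynomials $I_6(F,0)$ span the two dimensional representation. For $N>1$, therefore, no other assignment of flux could have removed the mismatch.

As a direct check, take $\beta=(1,0,-1)$ and $x=R=p_1=0$. The flip fields contribute $-\frac{10}{6}$ to $\cA$ and the fields $Q$ contribute $\frac{10}{6N}$. The fields $\tilde q$ contribute $-\frac{2}{6N}$, and so do the outer halves of the hypermultiplets. Thus $\cA=-\frac53+\frac1N$, while $I_6(F,0)=-2+\frac4{3N}$. The difference is $\frac{N-1}{3N}$, in agreement with \eqref{A2}.

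\subsection{Examples of $D$ and $E$}\label{exDE}

\subsection*{The smallest flux in one factor}

Take $(\mu,\nu)=(\theta,0)$. Choose a chain of roots that descends from $\theta$ to a simple root $\alpha_j$ by subtracting $\alpha_{i_1},\dots,\alpha_{i_{h-2}}$ in turn. Since $s_0\beta=s_\theta\beta+\kappa\theta$, where $s_\theta$ is the reflection in $\theta$, a shortest word is
\begin{equation}
(s_{i_1},\dots,s_{i_{h-2}},\,s_j,\,s_{i_{h-2}},\dots,s_{i_1},\,s_0).
\end{equation}
The gauge group of the torus quiver is $\prod_iSU(Nd_i)^{2d_i-\delta_{i0}-\delta_{ij}}$. For $G=E_8$ it has 58 factors, and for every $N$ its full index is a sum of characters of $E_7\times U(1)\times E_8$.

For any integral flux with $\pi=1$, equation \eqref{form} gives
\begin{equation}
\cI_{(\mu,\nu)}\big|_{p=q=0}=\prod_i\prod_{a=1}^{n_i-1}\frac{1}{1-\zeta^a\tilde\zeta^{\,n_i-a}} .
\end{equation}
For $D_4$ with flux $(\theta,0)$ and $N>1$ this starts as $1+5\zeta$, which agrees with the leading term found in \cite{KRVZ}.

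\subsection*{Fluxes outside the root lattice}

Let $\mu=\nu$ be a minuscule weight. By Theorem 1 this integral flux cannot be built from the basic walls, and the circle must be closed with a diagram automorphism. For $E_6$ we obtain a quiver with 32 nodes, closed with a $\mathbb Z_3$ rotation, whose index is a sum of characters of $(Spin(10)\times U(1))^2$. For $E_7$ we obtain 54 nodes, a $\mathbb Z_2$ reflection, and characters of $(E_6\times U(1))^2$.

\subsection*{Affine quivers}

Closing a single basic wall gives the $\mathcal N=2$ affine quiver with additional singlets \cite{KRVZ}. The corresponding $g$ commutes with all the $\tilde s_i$. By \eqref{class}, the full index is invariant under the Weyl group acting on $\gamma$, for all $G$ and $N$. In type $E$ this had been checked in \cite{KRVZ} for $E_6$ and $E_7$ at $N=1$, to low orders in the Hall--Littlewood limit.

\subsection*{Central charges}

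In type $E$ one has $\sum_{\alpha>0}(\alpha,\mu)^4=\frac12(h+6)(\mu^2)^2$. Take $\nu=0$, and mix the R-symmetry with the flux direction by setting $\beta=\epsilon R\,\mu/|\mu|$ and $\gamma=0$. Theorem 2 gives the anomalies of this trial R-symmetry:
\begin{equation}
\Tr R^3=|\mu|\Big[3(N|\Gamma|-h)\epsilon-\frac12\Big(h+6-\frac6N\Big)\epsilon^3\Big],\qquad \Tr R=-h|\mu|\epsilon .
\end{equation}
Maximizing $a=\frac3{32}(3\Tr R^3-\Tr R)$, and ignoring accidental symmetries, we find
\begin{equation}
a=\frac{\sqrt{2\mu^2}}{48}\,\frac{(9N|\Gamma|-8h)^{3/2}}{(h+6-6/N)^{1/2}} .
\end{equation}
For $\mu^2=6$, $12$ and $30$ this reproduces the three values obtained in \cite{KRVZ} from individual $E_6$, $E_7$ and $E_8$ quivers.

\end{document}
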